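\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\m{\mathfrak m}
\def\U{\mathcal U}
\def\Uhat{\mathcal U_q(\widehat{\mathfrak{sl}}_2)}
\def\ZZ{\mathcal Z^n[\m]}
\def\F{\mathcal F}
\def\HH{\mathbb H}
\def\H{\mathcal H}
\def\N{\mathcal N}
\def\I{\mathcal I}
\def\D{\mathcal D}
\def\Sel{\mathcal S}
\def\eps{\varepsilon}
\def\Tr{\operatorname{Tr}}
\def\Id{\operatorname{Id}}
\def\limo{\operatorname{lim}_0}
\def\ex{\medskip\noindent{\bf Example. }}

\begin{document}

\title[Affine trace functions and elliptic hypergeometric integrals]
{Resonance relations, affine trace functions and elliptic
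hypergeometric solutions to the qKZB equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that traces of products of intertwining operators over Verma
modules for $\Uhat$ coincide, after an explicit normalization, with the
elliptic hypergeometric integrals of Felder, Tarasov and Varchenko. The
number of operators and the highest weights of the evaluation modules are
arbitrary. It follows that the traces converge. This settles a conjecture
of Etingof, Schiffmann and Varchenko, previously known for one operator
with values in the three-dimensional module. The trigonometric degeneration
of the result is the equivalence theorem of Styrkas and Varchenko.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1.\
The quantum Knizhnik-Zamolodchikov-Bernard (qKZB) equations for
$\mathfrak{sl}_2$ have two known families of solutions. One is given by the
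elliptic hypergeometric integrals of \cite{FTV}. The other consists of
traces of products of intertwining operators for $\Uhat$, which are defined
as formal power series \cite{ESV}. It was conjectured in \cite{EV,ESV}, and
again in \cite[\S1.12]{SV}, that the two families agree up to
normalization. Convergence of the traces was also conjectured in \cite{ESV}.

Styrkas and Varchenko \cite{SV} proved the trigonometric version, in which
$\Uhat$ is replaced by $\mathcal U_q(\mathfrak{sl}_2)$. Their theorem has
the form $\HH=\F\,\H$, where $\HH$ and $\H$ are the hypergeometric qKZB and
qKZ matrices and $\F$ is a matrix of regularized traces. In the affine
setting, Sun \cite{S} used the free field realization to prove the
conjecture for a single operator with values in the three-dimensional
module; see \cite{RSV} for applications. To our knowledge no other case has
been settled. Here we treat all cases.

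\medskip\noindent 1.2.\
Let $\Lambda_1,\dots,\Lambda_n\in\C$ satisfy
$\Lambda_1+\dots+\Lambda_n=2\m$ with $\m\in\Z_{\ge0}$. Consider a Verma
module of highest weight $\mu-1$ and level $\kappa-2$, and put
$X=q^{2\mu}$, $p=q^{2\kappa}$. We assume that $|q|<1$, $|p|<1$, and that
$q,\kappa,\mu$ are generic. The trace of a product of $n$ intertwining
operators, with values in the evaluation modules $V_{\Lambda_j}(z_j)$,
depends on two further parameters $L,\tau$. After multiplication by explicit
infinite products, these traces form a square matrix $\F$, see
\eqref{eq:defF}.

Let $\HH$ be the matrix of $\m$-fold elliptic hypergeometric integrals with
moduli $p,\tau$. Let $\H$ be its value at $p=X=0$, which is the
hypergeometric qKZ matrix with step $\tau$. Both are defined in
\eqref{eq:defH}. Put $x_{jl}=z_l/z_j$ for $j<l$ and $x_{jl}=\tau z_l/z_j$
for $j\ge l$, and set
\begin{equation}\label{eq:c}
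c=\exp\Biggl(-\sum_{k\ge1}\sum_{j,l=1}^n\frac{p^kx_{jl}^k}{k}\,
\frac{(q^{k\Lambda_j}-q^{-k\Lambda_j})(q^{k\Lambda_l}-q^{-k\Lambda_l})}
{(1-p^k)(1-\tau^k)(q^{2k}-q^{-2k})}\Biggr).
\end{equation}

\begin{thm*}
For every $n\ge1$ and all highest weights as above, the traces converge when
$z_2/z_1,\dots,z_n/z_{n-1}$, $L$ and $\tau z_1/(Lz_n)$ are small enough. One
has the identity of meromorphic functions
\[
\HH=c\;\F\;\Xi^{-1}\,\H ,
\]
where $\Xi$ is a diagonal matrix whose entries are explicit powers of $q$.
\end{thm*}

This is Theorem \ref{thm:main}. A form of the identity that has no poles at
integral $\Lambda_j$, and so covers finite-dimensional modules, is
\eqref{eq:main}.

\medskip\noindent 1.3.\
For $n=1$ the matrix $\H$ is a $q$-Selberg integral and can be evaluated.

\begin{thm*}
For every $\m$, the one-point trace with values in the
$(2\m+1)$-dimensional module is an explicit infinite product times one
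$\m$-fold elliptic hypergeometric integral. After multiplication by the
Weyl-Kac denominator, it is symmetric under $(X,p)\leftrightarrow(L,\tau)$.
\end{thm*}

The formula is given in Theorem \ref{thm:one}. The case $\m=1$ recovers the
formula of \cite{S}.

\medskip\noindent 1.4.\
We characterize both sides by resonance relations, as proposed in
\cite{SV}. This method goes back to \cite{CV,ES}. For the elliptic integrals
the relations are due to Felder and Varchenko \cite{FV}, and we reprove them
in the form we need.

Two further steps are required in the affine case. The first is to prove the
relations for the traces at all real roots. We do this by a residue
computation modelled on Zamolodchikov's recursion for Virasoro conformal
blocks \cite{Z,CCY}, using the singular vectors of \cite{MFF}. The second is
to find the normalization, because the relations leave free a matrix
depending on $z_j,L,\tau,p$. We determine it in the limit $X\to0$ with $p$
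fixed. In this limit all dependence of the traces on $p$ comes from the
imaginary root vectors, and it can be computed exactly.

\medskip\noindent 1.5.\
The coefficients of all our series are rational in the parameters, so the
identity of formal series holds wherever both sides are defined. Convergence
is proved under the assumptions $|q|<1$, $|p|<1$. We do not consider algebras
of higher rank, or the conjectures of \cite{SV} on quantum conformal blocks.

\section{Resonance relations}\label{sec:res}

\subsection{Basic notation}
Fix $q$ with $0<|q|<1$ and a value of $\log q$. Fix $\kappa$ such that
$p=q^{2\kappa}$ satisfies $|p|<1$. We take $p$ and $q$ algebraically
independent over $\mathbb Q$. Put
\[
s=q^2,\qquad \sigma=q-q^{-1},\qquad [x]=\frac{q^x-q^{-x}}{\sigma},\qquad
a_j=q^{-\Lambda_j},\qquad X=q^{2\mu}.
\]
We write $(u;p)=\prod_{i\ge0}(1-up^i)$,
$(u;p,\tau)=\prod_{i,k\ge0}(1-up^i\tau^k)$ and $\theta(u;p)=(u;p)(p/u;p)$.
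We abbreviate $(u)=(u;p)$ and $\theta(u)=\theta(u;p)$, and set
$(u)_k=(u)/(up^k)$ for $k\in\Z$. The symbol $\limo$ means
$\lim_{X\to0}\lim_{p\to0}$, applied to each coefficient of a series.

Let $\ZZ$ be the set of $\vec m\in\Z_{\ge0}^n$ with $\sum m_j=\m$. We call
$\vec\Lambda$ generic if it is a generic point of the hyperplane
$\sum\Lambda_j=2\m$. Given $\vec m$ and $\mu$, define
\[
\bar m_j=\Lambda_j-m_j,\qquad \mu_n=\mu,\qquad
\mu_{j-1}=\mu_j+m_j-\bar m_j,\qquad X_j=q^{\mu_{j-1}+\mu_j}.
\]
Then $\mu_0=\mu_n$, and each $X_j$ is a constant multiple of $X$. The index
$j$ is read modulo $n$, except on the variables $z_j,w_j$ below.

Our series lie in $\C[[\xi_1,\zeta_1,\dots,\xi_n,\zeta_n]]$. Put
\[
x_j=\xi_j\zeta_j,\qquad L=\xi_1\cdots\xi_n,\qquad \tau=x_1\cdots x_n,\qquad
z_{j+1}=x_jz_j,\qquad w_j=\xi_jw_{j+1}\quad(j\in\Z).
\]
Thus $x_{jl}=x_jx_{j+1}\cdots x_{l-1}$, read cyclically, and $x_{jj}=\tau$.
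Every monomial in $\xi,\zeta$ is uniquely a monomial in $x_1,\dots,x_n,L$
times a monomial of degree zero in $w_1,\dots,w_n$. We write
$w^{\vec m}=\prod w_j^{m_j}$ and $\D=(L;\tau)(\tau/L;\tau)(\tau;\tau)$.

Finally, define
\begin{gather}
\N_{\vec m}=\prod_{j=1}^n\prod_{r=0}^{m_j-1}
\frac{(ps^{-r-1})(X_ja_js^r)(pa_js^r/X_j)}{(a_j^2s^r)},\label{eq:N}\\
g_{\vec m}=\prod_{j=1}^n\prod_{r=0}^{m_j-1}\sigma[\Lambda_j-r],\qquad
\Xi_{\vec m}=\prod_{j=1}^n\prod_{r=0}^{m_j-1}q^{\Lambda_j-r},\qquad
\rho_{\vec m}=g_{\vec m}\,\N_{\vec m}.\notag
\end{gather}
Then $\limo\N_{\vec m}=\Xi_{\vec m}/g_{\vec m}$. With the notation
$\{x\}=(q^{2x};p)$ we have $\rho_{\vec m}=\prod_j\rho_j$, where
\begin{equation}\label{eq:rho}
\rho_j=\prod_{r=1}^{m_j}\sigma[\Lambda_j-r+1]\,
\frac{\{\kappa-r\}\{\mu_{j-1}-r\}\{\kappa-\mu_j-r\}}{\{r-1-\Lambda_j\}}.
\end{equation}

\subsection{The relations}
Let $n\ge2$. Let $(\varphi_{\vec m})_{\vec m\in\ZZ}$ be a family of series in
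$\xi,\zeta$ whose coefficients are holomorphic in $X\in\C^*$. Take $\vec m$,
$j$, and integers $\delta,e$ such that
\begin{equation}\label{eq:range}
1\le\delta\le m_{j+1},\ \ e\le0,\qquad\text{or}\qquad
1\le-\delta\le m_j,\ \ e\ge1 .
\end{equation}
Determine $\mu$ by $\mu_j=\delta+e\kappa$. Let $(\vec m',\mu')$ be obtained
by the replacements
\[
m_j\mapsto m_j+\delta,\qquad m_{j+1}\mapsto m_{j+1}-\delta,\qquad
\mu_j\mapsto\mu_j-2\delta .
\]
The other $m_l$ and $\mu_l$ do not change, so $\mu'=\mu$ unless $j=n$. The
\textbf{\emph{resonance relations}} are the equalities
\begin{equation}\label{eq:res}
\varphi_{\vec m}(\mu)=\Bigl(\frac{\xi_j}{a_{j+1}}\Bigr)^{\delta}
\Bigl(\frac{a_ja_{j+1}}{x_j}\Bigr)^{e\delta}\varphi_{\vec m'}(\mu')
\end{equation}
for all such data. In both cases of \eqref{eq:range}, the factor on the right
is a monomial in $\xi_j,\zeta_j$ of positive degree.

We call the family \textbf{\emph{moderate}} if the coefficients of
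$\varphi_{\vec m}/\rho_{\vec m}$ are rational in $X$ and finite at $X=0$ and
$X=\infty$.

\begin{thm}\label{thm:unique}
Let $n\ge2$ and let $\vec\Lambda$ be generic. A moderate solution of
\eqref{eq:res} is determined by the values of
$\varphi_{\vec m}/\rho_{\vec m}$ at $X=0$.
\end{thm}

\begin{proof}
Suppose that these values vanish and $\varphi\ne0$. Take a nonzero
coefficient $f(X)$ of some $\varphi_{\vec m}$, of the lowest degree occurring
in the family. By \eqref{eq:rho}, the zeros of $\rho_{\vec m}$ are simple,
and they are exactly the points $\mu_j=\delta+e\kappa$ allowed by
\eqref{eq:range}. By \eqref{eq:res}, $f$ vanishes at all of them. So
$f/\rho_{\vec m}$ has no poles on the Riemann sphere. It vanishes at $X=0$,
hence identically, a contradiction.
\end{proof}

\section{Affine trace functions}\label{sec:trace}

\subsection{Representations of $\Uhat$}
Let $\U=\Uhat$ have generators $E_i,F_i,K_i^{\pm1}$, $i=0,1$, with the usual
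relations \cite{L} and the coproduct
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Put $\bar\imath=1-i$. The subalgebra $\U^-$ generated by $F_0,F_1$ is graded
by $\beta=\beta_0\alpha_0+\beta_1\alpha_1$. We call
$d(\beta)=\beta_1-\beta_0$ the \emph{slope} of $\beta$.

Put $\mu^{(1)}=\mu$ and $\mu^{(0)}=\kappa-\mu$. The Verma module
$M(\mu)=\U^-v$ is defined by $E_iv=0$ and $K_iv=q^{\mu^{(i)}-1}v$. Vectors in
$\U^-_\beta v$ are said to have depth $\beta$. The Shapovalov form is the
symmetric form with $\langle v,v\rangle=1$ and
$\langle F_ix,y\rangle=\langle x,E_iy\rangle$. Let $G_\beta$ be its matrix in
depth $\beta$. By \cite[4.1.16]{J}, up to a nonvanishing factor,
\begin{equation}\label{eq:KK}
\det G_\beta=\prod_{i=0,1}\ \prod_{b\ge0}\ \prod_{\delta\ge1}
[\mu^{(i)}+b\kappa-\delta]^{\dim\U^-_{\beta-\delta\gamma_{i,b}}},\qquad
\gamma_{i,b}=\alpha_i+b(\alpha_0+\alpha_1).
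\end{equation}

The evaluation module $V_\Lambda(z)$ has a basis $u_m$, $m\in\Z_{\ge0}$. With
$\bar m=\Lambda-m$, the action is
\begin{gather*}
E_1u_m=zF_0u_m=[m]u_{m-1},\qquad F_1u_m=z^{-1}E_0u_m=[\bar m]u_{m+1},\\
K_1u_m=K_0^{-1}u_m=q^{\bar m-m}u_m .
\end{gather*}
For $\Lambda\in\Z_{\ge0}$, the vectors $u_0,\dots,u_\Lambda$ span the
irreducible finite-dimensional submodule.

Let $\nu=\mu+m-\bar m$. If $M(\nu)$ is irreducible, there is a unique
intertwining operator
\[
\Phi^\Lambda_m(z):M(\mu)\to M(\nu)\,\widehat\otimes\,V_\Lambda(z),\qquad
v\mapsto v\otimes u_m+(\text{terms of nonzero depth}),
\]
see \cite{FR}. Its component from depth $\beta$ to depth $\beta'$ has the
form $z^{\beta'_0-\beta_0}\phi[\beta',\beta]\otimes u_l$, where
$l=m+d(\beta)-d(\beta')$.

\subsection{The trace matrix}
Let $L^d\tau^{\beta_0}$ act in depth $\beta$ by the scalar
$L^{d(\beta)}\tau^{\beta_0}$. Define $F_{\vec m}^{\vec l}$ by
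\[
\Tr\Big|_{M(\mu)}\Bigl(\Phi^{\Lambda_1}_{m_1}(z_1)\cdots
\Phi^{\Lambda_n}_{m_n}(z_n)\,L^d\tau^{\beta_0}\Bigr)
=\sum_{\vec l\in\ZZ}F_{\vec m}^{\vec l}\;u_{l_1}\otimes\dots\otimes u_{l_n}.
\]
These are the trace functions of \cite{ESV}, without their exponential
prefactor. The \textbf{\emph{regularized trace matrix}} has entries
\begin{equation}\label{eq:defF}
\F_{\vec m}^{\vec l}=\D\,\rho_{\vec m}\,F_{\vec m}^{\vec l}.
\end{equation}
Put $\tilde F_{\vec m}^{\vec l}=w^{\vec l-\vec m}F_{\vec m}^{\vec l}$, and
let $\phi_j$ correspond to
$\Phi_{m_j}^{\Lambda_j}:M(\mu_j)\to M(\mu_{j-1})\widehat\otimes V_{\Lambda_j}$.
Then
\begin{equation}\label{eq:necklace}
\tilde F_{\vec m}^{\vec l}=\sum_{\beta^1,\dots,\beta^n}\
\prod_{j=1}^n\xi_j^{\beta^j_1}\zeta_j^{\beta^j_0}\
\Tr\bigl(\phi_1[\beta^n,\beta^1]\,\phi_2[\beta^1,\beta^2]\cdots
\phi_n[\beta^{n-1},\beta^n]\bigr),
\end{equation}
where the sum is restricted by $d(\beta^j)-d(\beta^{j-1})=l_j-m_j$. In
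particular, $\tilde F$ is a matrix of power series with constant term $\Id$.

We use the quasi-$R$-matrix
$\Theta=\sum_\beta\Theta_\beta=1-\sigma\sum_iF_i\otimes E_i+\cdots$ of
\cite[Ch.~4]{L}, where $\Theta_\beta\in\U^-_\beta\otimes\U^+_\beta$. It
satisfies $\Delta(y)\Theta=\Theta\bar\Delta(y)$, with
\[
\bar\Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad
\bar\Delta F_i=F_i\otimes K_i+1\otimes F_i .
\]
Identify Verma modules with $\U^-$. Put $\psi=\Phi^\Lambda_m(1)v$ and
$\bar\psi=\Theta^{-1}\psi$. The next identity is a form of the equation of
\cite{ABRR}.

\begin{lem}\label{lem:abrr}
The components of depth $\beta$ satisfy
\begin{equation}\label{eq:abrr}
\psi_\beta=D(\beta)\,\bar\psi_\beta,\qquad
D(\beta)=p^{\beta_0}q^{2\nu d(\beta)-2d(\beta)^2}.
\end{equation}
The coefficients of $\tilde F$ are rational in $X,p,a_1,\dots,a_n$ and finite
at $X=0,\infty$. Moreover, $\limo\tilde F=\D^{-1}\Id$.
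\end{lem}

\begin{proof}
The vector $\bar\psi$ is killed by $\bar\Delta E_i$. The ratio
$D(\beta+\alpha_i)/D(\beta)$ is the eigenvalue of $K_i^2$ in depth $\beta$.
Hence $\sum D(\beta)\bar\psi_\beta$ is killed by $\Delta E_i$. It has the
same leading term as $\psi$, so it equals $\psi$.

For $\beta\ne0$ this gives the recursion
\[
\psi_\beta=\frac{D(\beta)}{1-D(\beta)}\sum_{\gamma\ne0}
(\Theta^{-1})_\gamma\,\psi_{\beta-\gamma}.
\]
The scalar factor is rational, is finite at $X=0,\infty$, and vanishes under
$\limo$. For $y\in\U^-$ we have $\Phi(yv)=\Delta(y)\psi$, and the action of
$\Delta(y)$ does not involve $\mu$ or $\kappa$. This proves the assertions
on rationality and finiteness.

Under $\limo$ the operator becomes $y\mapsto\Delta(y)(1\otimes u_m)$. It does
not increase the depth, and its diagonal block is the scalar
$q^{d(\beta)(m-\bar m)}$. The product of these scalars over the $n$ operators
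is $1$. What remains is the character $\D^{-1}$ of $\U^-$.
\end{proof}

\subsection{Singular vectors}
In this subsection $z=1$, and $m,\bar m$ are arbitrary complex numbers. The
module $V_\Lambda$ is replaced by the module with basis $u_l$, $l\in m+\Z$,
given by the same formulas. Put $l^{(1)}=l$ and $l^{(0)}=\Lambda-l$. Then all
constructions are symmetric under the exchange $0\leftrightarrow1$.

For homogeneous $x\in M(\nu)$ and $y\in M(\mu)$, define $B(x,y)$ by
$(\langle x,\cdot\rangle\otimes1)\Phi(y)=B(x,y)u_l$. Thus
$\phi[\beta',\beta]=G_{\beta'}^{-1}B$. If $K_ix=q^hx$, the intertwining
property reads
\begin{equation}\label{eq:B}
\begin{split}
B(x,F_iy)&=q^{l^{(i)}-l^{(\bar\imath)}+2}B(E_ix,y)+[l^{(\bar\imath)}]B(x,y),\\
B(F_ix,y)&=B(x,E_iy)-q^h[l^{(i)}]B(x,y).
\end{split}
\end{equation}
These relations determine $B$ from $B(v,v)=1$. They show that its entries are
Laurent polynomials in $q^\nu,q^\kappa,q^m,q^{\bar m}$. So $B$ is defined,
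and satisfies \eqref{eq:B}, for all values of the parameters. We note three
consequences of \eqref{eq:B}.
\begin{itemize}
\item[(B1)] For $y\in\U^-_\beta$, define the scalar $y(m,\bar m)$ by
$yu_m=y(m,\bar m)u_{m+d(\beta)}$. Then
\[
B(v,yv)=y(m,\bar m),\qquad
B(yv,v)=(-1)^{\beta_0+\beta_1}q^{\beta_0\kappa+\nu d(\beta)-d(\beta)^2}\,
y(\bar m,m).
\]
\item[(B2)] Let $\chi v$ be a singular vector of slope $d$ in $M(\mu)$. The
restriction of $B$ to the submodule it generates is $B(v,\chi v)$ times the
form with parameters $(m+d,\bar m-d)$. For a singular vector in $M(\nu)$, the
restriction is $B(\chi v,v)$ times the form with parameters
$(m-d,\bar m+d)$.
\item[(B3)] For $m=\bar m=0$, $B$ is the Shapovalov form.
\end{itemize}
Here (B1) follows by induction on $\beta$. Properties (B2) and (B3) hold
because both sides solve \eqref{eq:B} with the same initial value.

Fix $\delta\ge1$. Put $[x]^{\downarrow}=[x][x-1]\cdots[x-\delta+1]$, and for
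$b\ge0$ put
\[
\pi_b(x,y)=\prod_{k=0}^b[y+k\kappa]^{\downarrow}
\prod_{k=1}^b[x+\delta-k\kappa]^{\downarrow},\qquad
\Pi_b=\prod_{\substack{-b\le k\le b,\ \ 1-\delta\le r\le\delta\\
(k,r)\ne(0,0)}}[r+k\kappa].
\]

\begin{lem}\label{lem:sing}
If $\mu^{(i)}=\delta-b\kappa$, then $M(\mu)$ contains a unique singular
vector $\chi v$ of depth $\delta\gamma_{i,b}$ such that
$\chi(m,\bar m)=\pi_b(m^{(i)},m^{(\bar\imath)})$ for all $m,\bar m$.
\end{lem}

\begin{proof}
By \eqref{eq:KK}, for generic $\kappa$ the singular vectors of this depth
form a line. The equations defining this line are Laurent polynomial in
$q^\kappa$. So it has a generator, polynomial in $q^\kappa$, which spans the
space of solutions for all but finitely many values of $q^\kappa$. We must
show that this generator acts by a nonzero multiple of $\pi_b$. It therefore
suffices to construct $\chi$ for all integers $\kappa>\delta$.

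For $b=0$ take $\chi=F_i^\delta$. Let $b\ge1$ and $N=b\kappa-\delta$.
Consider $M(\lambda)$ with $\lambda^{(i)}=N$, so that
$\lambda^{(\bar\imath)}=\delta-(b-1)\kappa$. By induction it contains a
singular vector $\chi'v$ of depth $\delta\gamma_{\bar\imath,b-1}$. Its
$K_i$-eigenvalue is $q^{N+2\delta-1}$, so $F_i^{N+2\delta}\chi'v$ is also
singular.

The submodule $\U^-F_i^Nv$ is isomorphic to $M(\mu)$. By the Serre relations,
$F_i$ acts locally nilpotently on the quotient by this submodule. Hence
$F_i^{N+2\delta}\chi'v$ vanishes in the quotient. That is,
\[
F_i^{N+2\delta}\chi'=\chi F_i^N
\]
for some $\chi$ which gives a singular vector of $M(\mu)$ of the required
depth. Apply this identity to $u_l$ with
$(l^{(i)},l^{(\bar\imath)})=(x-N,y+N)$. We find that $\chi$ acts by
$[y]^{\downarrow}[y+b\kappa]^{\downarrow}\pi_{b-1}(y+N,x-N)=\pi_b(x,y)$.
\end{proof}

By (B1), if the same vector is singular in $M(\nu)$, then
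\begin{equation}\label{eq:out}
B(\chi v,v)=(-1)^\delta\pi_b(m^{(\bar\imath)},m^{(i)}).
\end{equation}

\begin{lem}\label{lem:gram}
Let $\mu^{(i)}=\delta-b\kappa+\eps$. Let $\iota$ be right multiplication by
$\chi$, and let $G'$ be the Shapovalov matrix of the Verma submodule
generated by $\chi v$ at $\eps=0$. Then
\[
\lim_{\eps\to0}\,[\eps]\,G_\beta^{-1}
=\frac{(-1)^{\delta+1}}{\Pi_b}\;
\iota\,(G'_{\beta-\delta\gamma_{i,b}})^{-1}\iota^T .
\]
\end{lem}

\begin{proof}
By symmetry we may take $i=1$. At $\eps=0$, the submodule generated by
$\chi v$ lies in the radical. Its dimension in depth $\beta$ equals the order
of vanishing of \eqref{eq:KK}. So it is the whole radical, and $G_\beta^{-1}$
has at most a simple pole. The residue is the inverse of the derivative of
the form, restricted to the radical. This restriction is contravariant, and
hence is a multiple of $G'$. It remains to prove that
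\begin{equation}\label{eq:norm}
\langle\chi v,\chi v\rangle=(-1)^{\delta+1}\Pi_b\,[\eps]+O(\eps^2).
\end{equation}

Let $A(\eps,m,\bar m)=B(\chi v,\chi v)$, computed for
$\nu=\delta-b\kappa+\eps$. By (B3), the left side of \eqref{eq:norm} is
$A(\eps,0,0)$. For the parameters $(\eps,\eps,0)$, the vector $\chi v$ is
singular in the source. Since $\pi_b(\eps,0)=0$, property (B2) gives
$A(\eps,\eps,0)=0$. Thus $\partial_\eps A=-\partial_mA$ at the origin.

On the other hand, (B1), (B2) and \eqref{eq:out} give
\[
A(0,m,\bar m)=(-1)^\delta\,\pi_b(\bar m,m)\,\pi_b(m-\delta,\bar m+\delta).
\]
For $\bar m=0$ this is $(-1)^\delta\Pi_b[m]+O(m^2)$, which proves
\eqref{eq:norm}.
\end{proof}

\subsection{Resonance relations for the traces}

\begin{thm}\label{thm:restrace}
Let $n\ge2$ and let $\vec\Lambda$ be generic. For each $\vec l$, the family
$\varphi_{\vec m}=\rho_{\vec m}\tilde F_{\vec m}^{\vec l}$ is a moderate
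solution of \eqref{eq:res}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:abrr}, we only need to prove holomorphy and \eqref{eq:res}.
Substitute $\phi=G^{-1}B$ in \eqref{eq:necklace}. Poles come only from the
matrices $G^{-1}$. Since $\vec\Lambda$ is generic, at most one module
$M(\mu_j)$ is reducible at a time.

Let $\mu_j=\delta-b\kappa+\eps$ with $\delta\ge1$ and $b\ge0$. Apply Lemma
\ref{lem:gram} to $M(\mu_j)$. Then apply (B2) to the source of $\phi_j$ and
to the target of $\phi_{j+1}$. The index $\vec l$ is unchanged, and we obtain
\begin{equation}\label{eq:residue}
\lim_{\eps\to0}[\eps]\,\tilde F_{\vec m}^{\vec l}
=-\xi_j^\delta x_j^{b\delta}\,
\frac{\pi_b(m_j,\bar m_j)\,\pi_b(\bar m_{j+1},m_{j+1})}{\Pi_b}\,
\tilde F_{\vec m'}^{\vec l}(\mu').
\end{equation}
Here $\tilde F_{\vec m'}^{\vec l}(\mu')$ is given by \eqref{eq:necklace} even
if $m'_{j+1}<0$. It is finite, since all Verma modules involved are
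irreducible. If $\delta>m_{j+1}$, then $[m_{j+1}]^{\downarrow}=0$ and there
is no pole. Otherwise the pole is cancelled by a zero of $\rho_{\vec m}$.

In the latter case we compute the ratio of
$\rho'=\rho_{\vec m'}(\mu')$ to $\rho=\rho_{\vec m}(\mu)$ as $\eps\to0$. Only
two factors \eqref{eq:rho} change. We use
$\{-x\}/\{\kappa-x\}=\sigma q^{-x}[x]$. With $m=m_j$,
\begin{align*}
\frac{\rho'_j}{\rho_j}&\sim\sigma^\delta[\bar m]^{\downarrow}
\prod_{r=1}^\delta\frac{\{\kappa-m-r\}\{r-1-\bar m-b\kappa\}}
{\{(b+1)\kappa-m-r\}\{r-1-\bar m\}}
\prod_{r=-\delta}^{\delta-1}\{(b+1)\kappa+r\}\\
&=\sigma^{(2b+1)\delta}q^{-b\delta(\Lambda_j+1)}\pi_b(m,\bar m)
\prod_{r=-\delta}^{\delta-1}\{(b+1)\kappa+r\}.
\end{align*}
With $m=m_{j+1}$,
\begin{align*}
\frac{\rho'_{j+1}}{\rho_{j+1}}&\sim
\frac1{\sigma^\delta[\bar m+\delta]^{\downarrow}}
\prod_{r=1}^\delta\frac{\{r-1-m-b\kappa\}\{-\bar m-r\}}
{\{\kappa+r-1-m\}\{(b+1)\kappa-\bar m-r\}}
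\prod_{r=-\delta}^{\delta-1}\frac1{\{r-b\kappa+\eps\}}\\
&=\sigma^{(2b+1)\delta}q^{-(b+1)\delta(\Lambda_{j+1}+1)}\pi_b(\bar m,m)
\prod_{r=-\delta}^{\delta-1}\frac1{\{r-b\kappa+\eps\}}.
\end{align*}
Finally,
\[
\prod_{r=-\delta}^{\delta-1}\frac{\{r-b\kappa+\eps\}}{\{(b+1)\kappa+r\}}
\sim-\sigma^{2(2b+1)\delta}q^{-(2b+1)\delta}\,\Pi_b\,[\eps].
\]
Together these give
\begin{equation}\label{eq:ratio}
\frac{\rho'}{\rho}\sim-a_j^{b\delta}a_{j+1}^{(b+1)\delta}\,
\frac{\pi_b(m_j,\bar m_j)\,\pi_b(\bar m_{j+1},m_{j+1})}{\Pi_b\,[\eps]}.
\end{equation}
Dividing \eqref{eq:residue} by \eqref{eq:ratio}, we obtain \eqref{eq:res}
with $e=-b$.

Now let $\kappa-\mu_j=\delta-b\kappa+\eps$. The case $i=0$ of the same lemmas
gives \eqref{eq:residue} with $\xi_j$ replaced by $\zeta_j$, and with $j$ and
$j+1$ exchanged in the arguments of $\pi_b$. The product \eqref{eq:rho} is
invariant under $(\mu_{j-1},\mu_j)\mapsto(\kappa-\mu_j,\kappa-\mu_{j-1})$. So
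\eqref{eq:ratio} also holds with $j$ and $j+1$ exchanged. The resulting
factor is $(\zeta_j/a_j)^\delta(x_j/(a_ja_{j+1}))^{b\delta}$. This is the
factor in \eqref{eq:res} for the pair $(-\delta,b+1)$.
\end{proof}

\subsection{The limit $X\to0$ at fixed level}
For $k\ne0$ put
\[
\eta_k(\Lambda,m)=q^{k(2m-\Lambda)}(q^k+q^{-k})-q^{k(\Lambda+1)}
-q^{-k(\Lambda+1)},\qquad \eta_k(j)=\eta_k(\Lambda_j,m_j).
\]
We need the following known facts on imaginary root vectors \cite{KT,D}; see
also \cite{BCP}. There are pairwise commuting elements
$h_{-k}\in\U^-_{k(\alpha_0+\alpha_1)}$ and pairwise commuting elements
$h_k\in\U^+_{k(\alpha_0+\alpha_1)}$, $k\ge1$, with these properties. The
slope of a tensor means the slope of its first factor.
\begin{itemize}
\item[(H1)] $\Theta=\Theta_-\Theta_0\Theta_+$. All terms of $\Theta_--1$ have
negative slope, all terms of $\Theta_+-1$ have positive slope, and
\[
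\Theta_0=\exp\sum_{k\ge1}\frac{h_{-k}\otimes h_k}{k(q^{2k}-q^{-2k})}.
\]
\item[(H2)] $\Delta h_{-k}=h_{-k}\otimes(K_0K_1)^{-k}+1\otimes h_{-k}$ plus
terms of negative slope.
\item[(H3)] $h_ku_m=\eta_k(\Lambda,m)u_m$ in $V_\Lambda(1)$, for all $k\ne0$.
\end{itemize}
In the notation of \cite[\S2.1]{BG}, $h_k=k(-q)^k\sigma e_{k\delta}$, and
$h_{-k}$ is its image under the Cartan anti-involution. The product of the
first three factors of the $R$-matrix written there is $\Theta^{-1}$ with the
tensor factors swapped. For example,
\[
h_1=-q\sigma(E_1E_0-q^{-2}E_0E_1),\qquad
h_{-1}=q^{-1}\sigma(F_0F_1-q^2F_1F_0).
\]

Define
\begin{equation}\label{eq:P}
P_{\vec m}=\exp\Biggl(-\sum_{k\ge1}\sum_{j,l=1}^n
\frac{p^kx_{jl}^k\;\eta_{-k}(j)\,\eta_k(l)}
{k(1-p^k)(1-\tau^k)(q^{2k}-q^{-2k})}\Biggr).
\end{equation}

\begin{prop}\label{prop:limtrace}
One has
$\tilde F_{\vec m}^{\vec l}\big|_{X=0}=P_{\vec m}A_{\vec m}^{\vec l}$, where
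the matrix $A$ does not depend on $p$.
\end{prop}

\begin{proof}
As $X\to0$, $D(\beta)$ tends to $0$ for positive slopes and to $\infty$ for
negative slopes. Both $\psi$ and $\bar\psi$ have finite limits. By
\eqref{eq:abrr}, the limit of $\psi$ has only slopes $\le0$, and the limit of
$\bar\psi$ has only slopes $\ge0$. Hence in the limit
$\Theta_-^{-1}\psi=\Theta_0\Theta_+\bar\psi$ has slope zero.

Let $\psi^0,\bar\psi^0$ be the parts of slope zero. We obtain
$\psi=\Theta_-\psi^0$ and $\psi^0=\Theta_0\bar\psi^0$, while $\psi^0$ equals
$p^k\bar\psi^0$ in depth $k(\alpha_0+\alpha_1)$. These equations have a
unique solution with the given leading term. For the $j$-th operator it is
\[
\psi^0=T_j\otimes u_{m_j},\qquad
T_j=\exp\Biggl(-\sum_{k\ge1}
\frac{p^k\,\eta_k(j)\,h_{-k}}{k(1-p^k)(q^{2k}-q^{-2k})}\Biggr).
\]
Let $R(T)$ denote right multiplication by $T$ in $\U^-$. Then
$\phi_j|_{X=0}=R(T_j)\phi_j^\circ$, where $\phi_j^\circ$ corresponds to the
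map $y\mapsto\Delta(y)\Theta_-(1\otimes u_{m_j})$. This map does not depend
on $p$. Let $A$ be given by \eqref{eq:necklace} with $\phi_j^\circ$ in place
of $\phi_j$.

Next we use the twisting property of $\Theta_-$, cf.\ \cite{KT2}. The
coproduct $\bar\Delta$ is conjugate to $\Delta^{\rm op}$ by the Cartan factor
of the $R$-matrix. So by (H2), the additional terms of $\bar\Delta h_{-k}$
have positive slope. In the identity
\[
\Theta_-^{-1}\Delta(h_{-k})\Theta_-
=\Theta_0\Theta_+\bar\Delta(h_{-k})\Theta_+^{-1}\Theta_0^{-1}
\]
the left side has slopes $\le0$ and the right side has slopes $\ge0$. With
the second factor evaluated in $V_\Lambda(1)$, both sides therefore equal
$h_{-k}\otimes1+1\otimes h_{-k}$. It follows that
\begin{equation}\label{eq:comm}
\phi_j^\circ R(h_{-k})=\bigl(R(h_{-k})+\eta_{-k}(j)\bigr)\phi_j^\circ .
\end{equation}

Let $t$ be a sum of the form \eqref{eq:necklace}, built from the
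$\phi_j^\circ$, with arbitrary series in the commuting operators $R(h_{-k'})$
inserted. Let $t_l$ be the same sum with one more $R(h_{-k})$ inserted
directly to the left of $\phi_l^\circ$. Move this operator one step to the
left. By \eqref{eq:comm} and cyclicity of the trace,
$t_l=x_{l-1}^k\bigl(t_{l-1}+\eta_{-k}(l-1)\,t\bigr)$. Hence
\[
t_l=t\,\sum_{j=1}^n\frac{x_{jl}^k\,\eta_{-k}(j)}{1-\tau^k}.
\]
So each insertion of $R(h_{-k})$ multiplies the sum by this scalar. Inserting
all the $R(T_l)$ multiplies it by $P_{\vec m}$.
\end{proof}

\section{The hypergeometric construction}\label{sec:hyper}

In this section $a_1,\dots,a_n,X_1,\dots,X_n$ are independent parameters,
except in the statements of Theorem \ref{thm:reshyper} and Proposition
\ref{prop:limhyper}.

\subsection{The pairing and the weight functions}
Let $\Gamma(u)=(p\tau/u;p,\tau)/(u;p,\tau)$ be the elliptic gamma function,
so that $\Gamma(\tau u)=\theta(u)\Gamma(u)$. Put
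$C=(p;p)(\tau;\tau)\Gamma(s)$. For $|a_j|<1$, $|z_1|=\dots=|z_n|=1$ and
$|\tau|<1$, define
\[
\I(W,f)=\frac{C^\m}{\m!}\oint_{|t_i|=1}W(t)f(t)
\prod_{i=1}^\m\prod_{l=1}^n\Gamma\Bigl(\frac{a_lt_i}{z_l}\Bigr)
\Gamma\Bigl(\frac{a_lz_l}{t_i}\Bigr)
\prod_{i\ne k}\frac{\Gamma(st_i/t_k)}{\Gamma(t_i/t_k)}
\prod_{i=1}^\m\frac{dt_i}{2\pi\sqrt{-1}\,t_i}.
\]
Put $\theta_m!=\theta(s)\theta(s^2)\cdots\theta(s^m)$. The weight functions
are
\begin{multline*}
W_{\vec m}(t)=\prod_{j=1}^n\theta_{m_j}!\sum_{I_1,\dots,I_n}\
\prod_{j<l}\ \prod_{i\in I_j,\,k\in I_l}
\frac{\theta(st_i/t_k)}{\theta(t_i/t_k)}\\
\times\prod_{j=1}^n\prod_{i\in I_j}\Biggl(
\theta\Bigl(\frac{X_jz_j}{t_i}\Bigr)
\prod_{l<j}\theta\Bigl(\frac{a_lz_l}{t_i}\Bigr)
\prod_{l>j}a_l\,\theta\Bigl(\frac{z_l}{a_lt_i}\Bigr)\Biggr).
\end{multline*}
The sum is over partitions of $\{1,\dots,\m\}$ with $\#I_j=m_j$.

The second argument $f$ ranges over the space $\mathcal T$ of symmetric
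holomorphic functions on $(\C^*)^\m$ such that
\[
f(\tau t_1,t_2,\dots)=L^{-1}\prod_{l=1}^n(-z_l/t_1)\,f(t).
\]
For $\m=1$ this space has dimension $n$, and its general element is
\[
\vartheta(t)=\sum_{j\in\Z}w_j\prod_{l=j+1}^n(-t/z_l).
\]
For $j>n$ the product means $\prod_{l=n+1}^j(-z_l/t)$. Since $w_{j-n}=Lw_j$,
the function $\vartheta$ is linear in $w_1,\dots,w_n$. For general $\m$, a
basis $f^{\vec k}$ of $\mathcal T$ is defined by
$\prod_i\vartheta(t_i)=\sum_{\vec k\in\ZZ}w^{\vec k}f^{\vec k}(t)$. The
\textbf{\emph{hypergeometric qKZB and qKZ matrices}} are
\begin{equation}\label{eq:defH}
\HH_{\vec m}^{\vec k}=\I(W_{\vec m},f^{\vec k}),\qquad
\H_{\vec m}^{\vec k}=\HH_{\vec m}^{\vec k}\big|_{p=0,\ X_1=\dots=X_n=0}.
\end{equation}
For other values of the parameters they are defined by analytic continuation.

The kernel of $\I$ is the phase function of \cite{FTV}, with the denominators
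of the weight functions absorbed into it. Thus, for
$X_j=q^{\mu_{j-1}+\mu_j}$, the matrix $\HH$ is the universal hypergeometric
function of \cite{FTV}, up to elementary factors and the choice of a basis of
$\mathcal T$. In the same sense, $\H$ is the hypergeometric pairing of
\cite{TV}.

\subsection{The $q$-Selberg functional}
For $|a|<1$, consider the following measure on the torus
$|y_1|=\dots=|y_m|=1$:
\[
\frac1{m!}\prod_{i=1}^m\frac{\theta(X/y_i)}{(ay_i)(a/y_i)}
\prod_{i\ne k}\frac{(y_i/y_k)}{(sy_i/y_k)}
\prod_{i=1}^m\frac{dy_i}{2\pi\sqrt{-1}\,y_i}.
\]
Let $\Sel(X;p)$ be its total mass, and let $\langle\cdot\rangle$ be the
integral divided by the mass. Let $\mathsf P_\lambda(y)$ be the Macdonald
Laurent polynomials with parameters $(p,s)$, indexed by integers
$\lambda_1\ge\dots\ge\lambda_m$. The following form of the $q$-Selberg
integral is equivalent to Kaneko's ${}_1\Psi_1$ sum \cite{K,BF}; see also
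\cite{TV}.

\begin{lem}
One has
\begin{gather}
\Sel(X;p)=\prod_{r=0}^{m-1}
\frac{(s)(Xas^r)(pas^r/X)}{(p)(s^{r+1})(a^2s^r)},\label{eq:mass}\\
\langle\mathsf P_\lambda\rangle=\mathsf P_\lambda(a,as,\dots,as^{m-1})
\prod_{i=1}^m\frac{(Xs^{1-i}/a)_{\lambda_i}}{(Xas^{m-i})_{\lambda_i}}.
\label{eq:moment}
\end{gather}
\end{lem}

\begin{proof}
We recall an argument, to fix the normalization. Replace $(ay_i)$ by $(by_i)$
in the measure. In the formulas, replace $Xa$ by $Xb$ and $a^2$ by $ab$. For
$Xb=p$ the first product in the measure is $\prod(X/y_i)/(a/y_i)$. The
formulas then follow from the Cauchy identity and the specialization and norm
formulas of \cite[Ch.~VI]{M}.

The identity $y\,\theta(X/y)=-X\theta(pX/y)$ shows that the formulas for
$(X,b)$ and for $(pX,b)$ are equivalent. So they hold whenever $Xb\in p^\Z$
and $|b|<1$. These points accumulate at $b=0$, where both sides are
holomorphic.
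\end{proof}

We use \eqref{eq:moment} to define $\langle\cdot\rangle$ on symmetric Laurent
polynomials for all $a\in\C^*$. Its values are rational in $X$ and finite at
$X=0,\infty$. At $X=0$ it is evaluation at $(a,as,\dots,as^{m-1})$.

\subsection{Expansion and convergence}
Introduce variables $y_{j,i}$, $1\le i\le m_j$, and put
$Y_{j,k}=\sum_iy_{j,i}^k$. Define
\begin{gather*}
E_k(j,l)=(a_l^k-p^ka_l^{-k})Y_{j,-k}+(a_j^k-p^ka_j^{-k})Y_{l,k}
+(s^k-1)(1+p^ks^{-k})Y_{j,-k}Y_{l,k},\\
\mathcal E=\exp\sum_{k\ge1}\sum_{j,l=1}^n
\frac{x_{jl}^k\,E_k(j,l)}{k(1-p^k)(1-\tau^k)}.
\end{gather*}
Define $\vartheta_j$ by
$w_j\vartheta_j(t/z_j)=\vartheta(t)\prod_{l=j+1}^n(-z_l/t)$. Explicitly,
\[
\vartheta_j(y)=1+\sum_{r\ge1}\ \prod_{l=j-r+1}^{j}
\Bigl(-\xi_{l-1}\frac{z_j}{z_l}\,y\Bigr)
+\sum_{r\ge1}\ \prod_{l=j+1}^{j+r}
\Bigl(-\zeta_{l-1}\frac{z_{l-1}}{z_j}\,y^{-1}\Bigr).
\]
Set
\begin{equation}\label{eq:Z}
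Z_{\vec m}=\Bigl\langle\mathcal E\prod_{j=1}^n\prod_{i=1}^{m_j}
\vartheta_j(y_{j,i})\Bigr\rangle,\qquad Z^0_{\vec m}=\limo Z_{\vec m}.
\end{equation}
Here the functional with parameters $(m_j,a_j,X_j)$ is applied to the $j$-th
group of variables. These are power series in $\xi,\zeta$ with constant term
$1$. Their definition is invariant under cyclic relabelling of the index $j$.

\begin{lem}\label{lem:expand}
Let $|a_j|<1$. The function
$w^{-\vec m}\sum_{\vec k}w^{\vec k}\HH_{\vec m}^{\vec k}$ continues
holomorphically to a neighbourhood of the set $|x_j|\le1$, $|\tau|<1$ in the
space of $\xi,\zeta$. Its Taylor series is $\N_{\vec m}Z_{\vec m}$. The same
holds for $\H$, with Taylor series
$\Xi_{\vec m}g_{\vec m}^{-1}Z^0_{\vec m}$.
\end{lem}

\begin{proof}
All terms of $W_{\vec m}$ contribute equally to the integral. Keep one term,
and substitute $t=z_jy$ for the variables in $I_j$. For $l\ne j$, the two
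gamma functions involving $t$ and $z_l$ combine with the corresponding theta
function to give
\[
\Gamma(a_lx_{lj}y)\,\Gamma(a_lx_{jl}/y).
\]
If $l>j$ there is an additional factor $-z_l/t$. These factors turn
$\vartheta(t)$ into $w_j\vartheta_j(y)$. A pair of variables $y,y'$ from
different groups $j,l$ contributes
\[
\frac{\Gamma(sx_{jl}y'/y)\,\Gamma(sx_{lj}y/y')}
{\Gamma(x_{jl}y'/y)\,\Gamma(x_{lj}y/y')}.
\]
On the torus $|y|=1$, none of these factors has a pole when $|x_j|\le1$ and
$|\tau|<1$. This gives the continuation.

From the factors within the $j$-th group, extract the $q$-Selberg measure.
Expand all remaining gamma factors by
\[
\log\Gamma(u)=\sum_{k\ge1}\frac{u^k-(p\tau/u)^k}{k(1-p^k)(1-\tau^k)}.
\]
The result is $\mathcal E$ without the terms $y_{j,i}^k/y_{j,i}^k$ of
$E_k(j,j)$. Those terms contribute a factor
$\Gamma(s)(s)(\tau;\tau)=C\,(s)/(p)$ for each variable, so they are supplied
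by $C^\m$. What is left is $((p)/(s))^\m\prod_j\theta_{m_j}!$ times the
product of the masses \eqref{eq:mass}. This equals $\N_{\vec m}$.

The integral is holomorphic in $p$ near $0$, and at $p=0$ it is polynomial in
the $X_j$. This gives the statement for $\H$.
\end{proof}

The condition $\sum\Lambda_j=2\m$ is not compatible with $|a_j|<1$ for all
$j$. The next lemma shows that the series \eqref{eq:Z} provide the required
analytic continuation. Put
\[
Q_N=\prod_{j=1}^n\prod_{r=0}^{m_j-1}(X_ja_js^r)_N\,(pa_js^r/X_j)_N,\qquad
Q_\infty=\lim_{N\to\infty}Q_N .
\]

\begin{lem}\label{lem:conv}
The series $Q_\infty Z_{\vec m}$ and $Z^0_{\vec m}$ converge near
$\xi=\zeta=0$, locally uniformly in $a_j,X_j\in\C^*$.
\end{lem}

\begin{proof}
Let $Z_N$ be a coefficient of $Z_{\vec m}$ of total degree $N$. It is a
combination of moments \eqref{eq:moment} with $\sum|\lambda_i|\le N$. Hence
$Q_NZ_N$ is a Laurent polynomial in $a_1,\dots,a_n$ of degree $O(N)$.

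Let the $X_j$ vary in a compact set. On the torus $|a_j|=1/2$, Lemma
\ref{lem:expand} and the Cauchy estimates give $|Q_\infty Z_N|\le K^{N+1}$
for some $K$. Since $Q_\infty/Q_N\to1$ uniformly on compact sets, a bound of
the same form holds for $Q_NZ_N$ when $N$ is large. A Laurent polynomial of
degree $O(N)$ with an exponential bound on a torus has an exponential bound
on every compact subset of $(\C^*)^n$. Multiplying back by $Q_\infty/Q_N$
proves the first claim.

By \eqref{eq:moment}, the coefficients of $Z^0_{\vec m}$ are themselves
Laurent polynomials in the $a_j$ of degree $O(N)$. The same argument applies.
\end{proof}

\subsection{Resonance relations for the integrals}
The results of this subsection are multiplicative versions of results of
\cite{FV}. Let $k+l=k'+l'=N$. For variables $t_1,\dots,t_N$ define
\begin{multline*}
S(k,k')=\theta_k!\,\theta_l!\sum_{I,J}\
\prod_{i\in I}\theta(bs^{k'}/t_i)\theta(b'/t_i)
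\prod_{j\in J}\theta(b/t_j)\theta(b's^{-l'}/t_j)\\
\times\prod_{i\in I,\,j\in J}\frac{\theta(st_i/t_j)}{\theta(t_i/t_j)},
\end{multline*}
where $I\sqcup J=\{1,\dots,N\}$ and $\#I=k$.

\begin{lem}\label{lem:theta}
One has $S(k,k')=S(k',k)$.
\end{lem}

\begin{proof}
Both sides are symmetric in the $t_i$. Both are multiplied by
$t_i^2s^{N-k-k'}/(bb')$ under $t_i\mapsto t_i/p$. Hence they are holomorphic
on $(\C^*)^N$, and lie in the $N$-th symmetric power of a two-dimensional
space of theta functions.

An element of this symmetric power is determined by its restriction to the
diagonal, since the ratio of two independent theta functions is not constant.
So for $s$ near $1$, with the multiplier fixed, it is determined by its
values at the points $(y,ys,\dots,ys^{N-1})$. By analyticity in $s$, it is
enough to compare these values.

At such a point only one term of $S(k,k')$ survives, the one in which $J$
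indexes $y,\dots,ys^{l-1}$. Its last product equals
$\theta_N!/(\theta_k!\,\theta_l!)$. The value is therefore
\[
\theta_N!\prod_{r=0}^{l-1}\theta(bs^{-r}/y)
\prod_{r=l+l'-N}^{l'-1}\theta(bs^{-r}/y)
\prod_{r=l}^{N-1}\theta(b's^{-r}/y)
\prod_{r=l'}^{l+l'-1}\theta(b's^{-r}/y).
\]
Exchanging $l$ and $l'$ preserves the multiset of factors containing $b$, and
likewise for $b'$.
\end{proof}

\begin{thm}\label{thm:reshyper}
Let $n\ge2$, let $\vec\Lambda$ be generic, and put $a_j=q^{-\Lambda_j}$,
$X_j=q^{\mu_{j-1}+\mu_j}$. Then $\varphi_{\vec m}=\N_{\vec m}Z_{\vec m}$ is a
moderate solution of \eqref{eq:res}.
\end{thm}

\begin{proof}
Holomorphy in $X$ and moderateness follow from \eqref{eq:moment}. By cyclic
invariance of \eqref{eq:N} and \eqref{eq:Z}, it suffices to prove
\eqref{eq:res} for $j=1$. On the left side of that relation we have
\[
X_1=p^ea_1s^{m_1'},\qquad X_2=p^ea_2^{-1}s^{-m_2'}.
\]
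On the right side, $X_1,X_2$ are given by the same formulas with $\vec m$ in
place of $\vec m'$. The other $X_l$ are the same on both sides. We prove the
relation under these conditions alone, with the $a_j$ independent. Its
coefficients are meromorphic in the $a_j$, so we may assume $|a_j|<1$. By
Lemma \ref{lem:expand}, we may also assume $|z_1|=\dots=|z_n|=1$.

In $W_{\vec m}$, fix $I_1\cup I_2$ and all the other $I_l$, and sum over the
splittings of $I_1\cup I_2$. Put $b=a_1z_1$ and $b'=z_2/a_2$, and use
$\theta(p^eu)=(-u)^{-e}p^{-e(e-1)/2}\theta(u)$. Up to a factor which is the
same for $\vec m$ and $\vec m'$, the sum is
$a_2^{m_1}(b/b')^{-em_1}S(m_1,m_1')$. By Lemma \ref{lem:theta},
\[
W_{\vec m}=a_2^{-\delta}(a_1a_2/x_1)^{e\delta}\,W_{\vec m'}.
\]
Now pair with $\prod\vartheta(t_i)$, and note that
$w^{\vec m'-\vec m}=\xi_1^\delta$.
\end{proof}

\subsection{The limit $X\to0$ of the integrals}

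\begin{prop}\label{prop:limhyper}
Put $a_j=q^{-\Lambda_j}$ and $X_j=q^{\mu_{j-1}+\mu_j}$. Then
$Z_{\vec m}|_{X=0}=c\,P_{\vec m}A'_{\vec m}$, where $c$ and $P_{\vec m}$ are
given by \eqref{eq:c} and \eqref{eq:P}, and $A'_{\vec m}$ does not depend on
$p$.
\end{prop}

\begin{proof}
At $X=0$ the functional in \eqref{eq:Z} is evaluation at
$y_{j,i}=a_js^{i-1}$. So $p$ enters only through $\mathcal E$. Since $E_k$ is
affine in $p^k$,
\[
\frac{E_k}{1-p^k}=E_k\big|_{p=0}+\frac{p^k}{1-p^k}\,E_k\big|_{p=1}.
\]
Put $\varsigma=s^k-s^{-k}$ and $b_j=a_j^k-a_j^{-k}$. Then
\[
\varsigma\,E_k(j,l)\big|_{p=1}
=(\varsigma Y_{j,-k}+b_j)(\varsigma Y_{l,k}+b_l)-b_jb_l .
\]
At our point, summing geometric progressions gives
\[
\varsigma Y_{l,k}+b_l=q^{-k}\eta_k(l),\qquad
\varsigma Y_{j,-k}+b_j=-q^k\eta_{-k}(j).
\]
The term $-\eta_{-k}(j)\eta_k(l)$ produces $P_{\vec m}$, and the term
$-b_jb_l$ produces $c$.
\end{proof}

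\section{Traces and hypergeometric matrices}\label{sec:main}

\subsection{The equivalence theorem}
From now on $\sum\Lambda_j=2\m$, $a_j=q^{-\Lambda_j}$ and
$X_j=q^{\mu_{j-1}+\mu_j}$. We regard $g$ and $\Xi$ as diagonal matrices. Let
$\tilde Z_{\vec m}^{\vec k}$ be the part of $Z_{\vec m}$ of degree
$\vec k-\vec m$ in $w$, and define $\tilde Z^0$ from $Z^0$ in the same way.
The matrices $\tilde Z$ and $\tilde Z^0$ have constant term $\Id$. For
generic $\mu$, their entries are regular in $\vec\Lambda$.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $\Lambda_1+\dots+\Lambda_n=2\m$, and let $\mu$ be generic.
Then the series $\tilde F_{\vec m}^{\vec l}$ converge near $\xi=\zeta=0$, and
\begin{equation}\label{eq:main}
c\,\D\;g\,\tilde F=\tilde Z\,(\tilde Z^0)^{-1}g .
\end{equation}
Equivalently, as meromorphic functions of the parameters,
\begin{equation}\label{eq:main2}
\HH=c\;\F\;\Xi^{-1}\,\H .
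\end{equation}
\end{thm}

Note that $g_{\vec m}\ne0$ if $\Lambda_j\in\Z_{\ge0}$ and $m_j\le\Lambda_j$
for all $j$. So \eqref{eq:main} computes all traces with values in tensor
products of the finite-dimensional modules.

\begin{proof}
\emph{The case $n\ge2$.} Let $\vec\Lambda$ be generic. By Theorem
\ref{thm:restrace}, the columns of $\rho\tilde F$ are moderate solutions of
\eqref{eq:res}. So are their linear combinations with coefficients
independent of $X$. By Theorem \ref{thm:reshyper}, $\N Z=\rho\,g^{-1}Z$ is
another moderate solution.

The matrix $A$ of Proposition \ref{prop:limtrace} has constant term $\Id$.
Put $\mathsf C=A^{-1}g^{-1}A'$. This vector depends on neither $X$ nor $p$.
By Propositions \ref{prop:limtrace} and \ref{prop:limhyper}, the vectors
$g^{-1}Z$ and $c\,\tilde F\mathsf C$ agree at $X=0$. By Theorem
\ref{thm:unique}, they are equal.

Now apply $\limo$. Since $c\to1$, Lemma \ref{lem:abrr} gives
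$\mathsf C=\D\,g^{-1}Z^0$. Thus
\begin{equation}\label{eq:vector}
\frac{w^{\vec m}Z_{\vec m}}{g_{\vec m}}
=c\,\D\sum_{\vec l\in\ZZ}F_{\vec m}^{\vec l}\;
\frac{w^{\vec l}Z^0_{\vec l}}{g_{\vec l}}.
\end{equation}
Both sides are polynomials in $w_1,\dots,w_n$. Comparing their coefficients
gives \eqref{eq:main}, which extends to all $\vec\Lambda$ by continuity. With
Lemma \ref{lem:expand}, it also gives \eqref{eq:main2}.

By Lemma \ref{lem:conv}, the right side of \eqref{eq:main} converges near the
origin, locally uniformly in $\vec\Lambda$. So $\tilde F$ converges where $g$
is invertible. The coefficients of $\tilde F$ are holomorphic in
$\vec\Lambda$. At the remaining points, convergence therefore follows from
Cauchy's formula, applied on a small circle on which $g$ is invertible.

\medskip
\emph{The case $n=1$.} We specialize \eqref{eq:vector} for $n=2$,
$\vec m=(\m,0)$ and $\Lambda_2\to0$. Its coefficients with respect to
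$w_1,w_2$ lie in the ring $\C[[x_1,L,x_2/L]]$. So we may substitute elements
of this ring for $w_1,w_2$. Choose them so that
\[
\vartheta(t)=\theta(t/z_2;\tau)\,\theta(Lt/z_1;\tau).
\]
This function has the required quasi-periodicity. The corresponding $w_2$ and
$-w_1/z_2$ are its Laurent coefficients at $t^0$ and $t^1$, and $w_1,w_2$ do
lie in the ring. We then have
\[
w_1\vartheta_1(y)=\theta(x_1/y;\tau)\,\theta(Ly;\tau),\qquad
w_2\vartheta_2(y)=\theta(y;\tau)\,\theta(Lx_1y;\tau).
\]

Consider a term of \eqref{eq:vector} with $l_2>0$. At $\Lambda_2=0$ the
factor $g_{\vec l}$ has a simple zero. The series $F_{\vec m}^{\vec l}$ also
vanishes there, because $\Phi^0_0$ is the identity operator tensored with
$u_0$. So their ratio is regular.

We claim that $w^{\vec l}Z^0_{\vec l}$ vanishes at $a_2=1$. The function
$w_2\vartheta_2(y)$ is divisible by $1-y$. So it suffices to show that, at
$p=X=0$ and $a=1$, the functional $\langle\cdot\rangle$ kills multiples of
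$\prod(1-ay_i)$. In the integral of such a multiple, the factors $1-ay_i$
cancel. Expanding $\prod(1-a/y_i)^{-1}$ and using homogeneity, we see that
the integral is a polynomial in $a$. The reciprocal of the mass
\eqref{eq:mass} contains the factor $1-a^2$. This proves the claim.

Only the term $\vec l=\vec m$ remains, and $F_{\vec m}^{\vec m}$ becomes the
one-point trace. For $a_2=1$, the terms of $\mathcal E$ with
$\{j,l\}=\{1,2\}$ give $\prod_i\theta(x_1/y_{1,i};\tau)^{-1}$. This cancels
the first factor of $w_1\vartheta_1$. What is left is the series \eqref{eq:Z}
for $n=1$, with $\theta(Ly;\tau)$ in place of
$\vartheta_1(y)=(\tau;\tau)\theta(Ly;\tau)$. The same happens for $Z^0$, and
$c$ reduces to its value for $n=1$. Hence $Z=c\,\D FZ^0$ for $n=1$.
Convergence follows from Lemma \ref{lem:conv}.
\end{proof}

\subsection{One-point functions}
Let $n=1$ and $\Lambda=2\m$. Put
\[
I=\frac1{\m!}\oint\prod_{i=1}^\m\Gamma(at_i)\Gamma(a/t_i)\,
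\theta(X/t_i;p)\,\theta(Lt_i;\tau)
\prod_{i\ne k}\frac{\Gamma(st_i/t_k)}{\Gamma(t_i/t_k)}
\prod_{i=1}^\m\frac{dt_i}{2\pi\sqrt{-1}\,t_i},
\]
continued from $|a|<1$ to $a=q^{-2\m}$. Let $\Sel$ be the product
\eqref{eq:mass} with $m=\m$ and $a=q^{-2\m}$, and let $\Sel_0=\limo\Sel$.

\begin{thm}\label{thm:one}
The one-point trace $F$ with values in the $(2\m+1)$-dimensional module is
given by
\[
\D\,F=\prod_{r=1}^\m
\frac{(p\tau q^{-2};p,\tau)\,(p\tau q^{2-4r};p,\tau)}
{(p\tau q^{2};p,\tau)\,(p\tau q^{4r-2};p,\tau)}\cdot
\frac{\Sel_0\;I}{\Sel(X;p)\,\Sel(L;\tau)}.
\]
In particular, $\D F$ is symmetric under $(X,p)\leftrightarrow(L,\tau)$.
\end{thm}

\begin{proof}
We have $\D F=Z/(cZ^0)$. By Lemma \ref{lem:expand},
\[
Z=\bigl(\Gamma(s)(s;p)(\tau;\tau)^2\bigr)^\m\,I/\Sel(X;p).
\]
By \eqref{eq:mass} with modulus $\tau$, we have $\limo I=\Sel(L;\tau)$. Also
\[
\frac{\Gamma(s)(s;p)}{\limo\Gamma(s)(s;p)}
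=\frac{\Gamma(s)(s;p)(s;\tau)}{1-s}
=\frac{(p\tau/s;p,\tau)}{(p\tau s;p,\tau)}.
\]
The identity
$(q^{2\m}-q^{-2\m})^2=(q^2-q^{-2})\sum_{r=1}^\m(q^{4r-2}-q^{2-4r})$ gives
\[
c^{-1}=\prod_{r=1}^\m
\frac{(p\tau q^{2-4r};p,\tau)}{(p\tau q^{4r-2};p,\tau)}.
\]
This proves the formula. The symmetry follows from the substitution
$t_i\mapsto1/t_i$.
\end{proof}

\ex Let $\m=1$ and $\tau=0$. Modulo $L^2$ we have
\[
Z=1-L\,\frac{q^{-2}-X}{1-q^{-2}X},\qquad Z^0=1-q^{-2}L,\qquad \D=1-L .
\]
So the coefficient of $L$ in $F$ is $1+(1-q^{-4})X/(1-q^{-2}X)$. The same
value is obtained directly by applying $\Delta F_1$ to
\[
\Phi v=v\otimes u_1+\frac{\sigma q^{-2}X}{1-q^{-2}X}\,F_1v\otimes u_0+\cdots .
\]

\begin{rem}
The series \eqref{eq:Z} is invariant under $q\mapsto q^{-1}$ with
$\vec\Lambda,\mu,\kappa$ fixed. This follows from \eqref{eq:moment}, the
formula for $E_k$, and the invariance of $\mathsf P_\lambda$ under
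$(p,s)\mapsto(p^{-1},s^{-1})$. Hence $Z$ can also be written as an integral
with modulus $q^{-2\kappa}$, which is the modulus used in \cite{S}. For
$n=\m=1$, the identity $F=Z/(c\D Z^0)$ then becomes the integral formula of
\cite{S}, with $L=q^{-2\lambda}$, $\tau=q^{-2\omega}$ and $\kappa=k$ in the
notation used there.
\end{rem}

\begin{rem}
In \cite{ESV} the traces are normalized by fusion matrices, whereas
\eqref{eq:main2} uses $\H$, as in \cite{SV}. The theorem also relates these
two normalizations. At $\xi_n=\zeta_n=0$ the trace reduces to the matrix
element between highest weight vectors, which is the fusion matrix. So
\eqref{eq:main2} expresses this matrix through hypergeometric integrals with
the single modulus $p$. The pairing $\I$ is symmetric in $p$ and $\tau$, and
integrals of the same kind with modulus $\tau$ are the entries of $\H$, in a
basis of $\mathcal T$ formed by weight functions. We have not rewritten
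\eqref{eq:main2} in the conventions of \cite{ESV}.
\end{rem}

\begin{thebibliography}{ABRR}

\bibitem[ABRR]{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche,
\emph{Universal solutions of quantum dynamical Yang-Baxter equations},
Lett. Math. Phys. 44 (1998).

\bibitem[BF]{BF} T.~H.~Baker, P.~J.~Forrester, \emph{Transformation formulae
for multivariable basic hypergeometric series}, arXiv:math/9803146.

\bibitem[BCP]{BCP} J.~Beck, V.~Chari, A.~Pressley, \emph{An algebraic
characterization of the affine canonical basis}, arXiv:math/9808060.

\bibitem[BG]{BG} H.~Boos, F.~G\"ohmann, A.~Kl\"umper, Kh.~Nirov, A.~Razumov,
\emph{Exercises with the universal $R$-matrix}, arXiv:1004.5342.

\bibitem[CV]{CV} O.~Chalykh, A.~Veselov, \emph{Commutative rings of partial
differential operators and Lie algebras}, Comm. Math. Phys. 126 (1990).

\bibitem[CCY]{CCY} M.~Cho, S.~Collier, X.~Yin, \emph{Recursive
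representations of arbitrary Virasoro conformal blocks}, JHEP (2019).

\bibitem[D]{D} I.~Damiani, \emph{La $R$-matrice pour les alg\`ebres
quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem[ESV]{ESV} P.~Etingof, O.~Schiffmann, A.~Varchenko, \emph{Traces of
intertwiners for quantum groups and difference equations, II},
arXiv:math/0207157.

\bibitem[ES]{ES} P.~Etingof, K.~Styrkas, \emph{Algebraic integrability of
Macdonald operators and representations of quantum groups},
arXiv:q-alg/9603022.

\bibitem[EV]{EV} P.~Etingof, A.~Varchenko, \emph{Traces of intertwiners for
quantum groups and difference equations, I}, Duke Math. J. 104 (2000).

\bibitem[FTV]{FTV} G.~Felder, V.~Tarasov, A.~Varchenko, \emph{Monodromy of
solutions of the elliptic quantum Knizhnik-Zamolodchikov-Bernard difference
equations}, Internat. J. Math. 10 (1999).

\bibitem[FV]{FV} G.~Felder, A.~Varchenko, \emph{Resonance relations for
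solutions of the elliptic QKZB equations, fusion rules, and eigenvectors of
transfer matrices of restricted interaction-round-a-face models},
arXiv:math/9901111.

\bibitem[FR]{FR} I.~Frenkel, N.~Reshetikhin, \emph{Quantum affine algebras
and holonomic difference equations}, Comm. Math. Phys. 146 (1992).

\bibitem[J]{J} A.~Joseph, \emph{Quantum groups and their primitive ideals},
Springer, 1995.

\bibitem[K]{K} J.~Kaneko, \emph{A ${}_1\Psi_1$ summation theorem for
Macdonald polynomials}, Ramanujan J. 2 (1998).

\bibitem[KT]{KT} S.~Khoroshkin, V.~Tolstoy, \emph{The universal $R$-matrix
for quantum untwisted affine Lie algebras}, Funct. Anal. Appl. 26 (1992).

\bibitem[KT2]{KT2} S.~Khoroshkin, V.~Tolstoy, \emph{Twisting of quantum
(super)algebras. Connection of Drinfeld's and Cartan-Weyl realizations for
quantum affine algebras}, arXiv:hep-th/9404036.

\bibitem[L]{L} G.~Lusztig, \emph{Introduction to quantum groups},
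Birkh\"auser, 1993.

\bibitem[M]{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford, 1995.

\bibitem[MFF]{MFF} F.~Malikov, B.~Feigin, D.~Fuchs, \emph{Singular vectors in
Verma modules over Kac-Moody algebras}, Funct. Anal. Appl. 20 (1986).

\bibitem[RSV]{RSV} E.~Rains, Y.~Sun, A.~Varchenko, \emph{Affine Macdonald
conjectures and special values of Felder-Varchenko functions},
arXiv:1610.01917.

\bibitem[SV]{SV} K.~Styrkas, A.~Varchenko, \emph{Resonance relations,
holomorphic trace functions and hypergeometric solutions to qKZB and
Macdonald-Ruijsenaars equations}, arXiv:math/0612330.

\bibitem[S]{S} Y.~Sun, \emph{Traces of intertwiners for quantum affine
$\mathfrak{sl}_2$ and Felder-Varchenko functions}, arXiv:1508.03918.

\bibitem[TV]{TV} V.~Tarasov, A.~Varchenko, \emph{Geometry of
$q$-hypergeometric functions, quantum affine algebras and elliptic quantum
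groups}, Ast\'erisque 246 (1997).

\bibitem[Z]{Z} Al.~Zamolodchikov, \emph{Conformal symmetry in two dimensions:
an explicit recurrence formula for the conformal partial wave amplitude},
Comm. Math. Phys. 96 (1984).

\end{thebibliography}

\end{document}
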